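\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{Q.E.D.}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\title{Invariance of weak KAM solutions by concavity along orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Maderna's theorem that the weak KAM solutions of a
Tonelli Hamiltonian on a closed manifold are constant on the orbits of the
identity component of its symmetry group. The Lax-Oleinik formula and Taylor's
formula show that a solution is concave along the orbits of any flow of
symmetries. Being bounded, it is constant along them.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed manifold and $H:T^*M\to\R$ is a C$^\infty$ Tonelli
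Hamiltonian: on each fiber it is superlinear and has positive definite Hessian.
Fathi \cite{F} obtained global solutions of the Hamilton-Jacobi equation
$$H(x,d_xu)=c$$
as fixed points, up to constants, of the two Lax-Oleinik semigroups. These are
the weak KAM solutions.

A symmetry of $H$ is a C$^1$ diffeomorphism $g$ of $M$ such that
$$H(g(x),p)=H(x,p\circ d_xg)\qquad\text{for all } x\in M,\ p\in T^*_{g(x)}M .$$
We give the group $\Gamma_H$ of all symmetries the uniform topology, and write
$\Gamma_H^0$ for the connected component of the identity. Our purpose is to give
a new proof of the following result.

\begin{theorem}[Maderna \cite{M1}]\label{main}
If $u$ is a weak KAM solution of $H$, for either of the two semigroups, then
$u\circ g=u$ for every $g\in\Gamma_H^0$.
\end{theorem}

The proof in \cite{M1} has four steps. The group $\Gamma_H$ is shown to be
compact, and to be a Lie group by a theorem of Montgomery. One invariant solution
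is constructed, using Haar measure and the Schauder-Tykhonov theorem. An arbitrary
solution is compared with this one on the Mather set, where all solutions have the
same derivative. Finally, calibrated curves carry the invariance to the rest of
$M$. Zavidovique \cite{Z} followed a similar plan to prove that commuting Tonelli
Hamiltonians have the same weak KAM solutions. Davini and Zavidovique \cite{DZ}
simplified that argument and extended it to continuous Hamiltonians on the torus,
using differentiability properties of subsolutions on the Aubry set.

Here the last three steps are replaced by one estimate. We drag an almost
minimizing curve of duration $t$ along a flow of symmetries, once in each
direction. The first order changes in the action cancel, and what remains is
$O(1/t)$. This uses only the definition of the semigroups. It needs no Mather or
Aubry set, no invariant solution and no derivative of $u$, and not even the
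existence of minimizers or the Euler-Lagrange flow. The first step also becomes
short, because the fiberwise Hessian of the Lagrangian at the zero section is an
invariant Riemannian metric. Besides Legendre duality, we quote only the
Myers-Steenrod theorem on Riemannian isometries and basic facts on Lie groups.

Both devices have precedents. The estimate is a version, along the orbits of a
flow, of the classical semiconcavity bound $C/t$ for the Hopf-Lax formula
\cite[\S 3.3]{E}. Bounds of that kind are used in \cite{CGM} to prove Liouville
theorems. A long curve is compared with a uniformly drifting copy of itself in
Maderna's proof of translation invariance for the $N$-body problem \cite{M2}.
Passing to an invariant Riemannian metric is a standard way to study Finsler
isometries, where the metric is obtained by averaging \cite{MT}, \cite{GP}.

\section{Weak KAM solutions}

We may suppose that $M$ is connected, since $\Gamma_H^0$ preserves each component
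and the components can be treated separately. Fix a Riemannian metric on $M$.
The Lagrangian
$$L(x,v)=\max_{p\in T_x^*M}\;\{p(v)-H(x,p)\}$$
is C$^\infty$ and superlinear, with positive definite Hessian on the fibers. In
particular it is bounded below and its sublevel sets are compact. Since $L$ and
$H$ are convex duals of each other, a C$^1$ diffeomorphism $g$ belongs to
$\Gamma_H$ if and only if
\begin{equation}\label{sym}
L(g(x),d_xg(v))=L(x,v)\qquad\text{for all }(x,v)\in TM .
\end{equation}

For a piecewise C$^1$ curve $\gamma:[0,t]\to M$ we write
$A_L(\gamma)=\int_0^tL(\gamma,\dot\gamma)\,ds$. The Lax-Oleinik operators are
defined, for $u:M\to\R$ continuous and $t>0$, by optimizing over these curves:
$$T^-_tu(x)=\inf_{\gamma(t)=x}\{u(\gamma(0))+A_L(\gamma)\},\qquad
T^+_tu(x)=\sup_{\gamma(0)=x}\{u(\gamma(t))-A_L(\gamma)\}.$$
Let $\mathcal S_\pm$ be the set of continuous functions $u$ such that
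$T^\pm_tu-u$ is constant on $M$ for each $t>0$. A \emph{weak KAM solution} is an
element of $\mathcal S_-\cup\mathcal S_+$. The definition in \cite{M1} also
includes a domination condition, which we shall not need. The set $\mathcal S_-$
contains all the viscosity solutions in the sense of Crandall and Lions
\cite[Theorem 5.4]{FM}.

\section{Proof of Theorem \ref{main}}

By a \emph{flow of symmetries} we mean the flow $(g_r)_{r\in\R}$ of a smooth
vector field $X$ on $M$ such that $g_r\in\Gamma_H$ for all $r$.

\begin{lemma}\label{key}
For each flow of symmetries there is a constant $C$ such that, for all continuous
$u:M\to\R$, all $x\in M$ and all $t\geq 2$,
$$T^-_tu(g_1(x))+T^-_tu(g_{-1}(x))\;\leq\;2\,T^-_tu(x)+\frac Ct\,.$$
\end{lemma}

\begin{proof}
Adding a constant to $L$ changes both sides by the same amount, so we assume
$L\geq0$. Let $a=1+\max\{L(y,v):\Vert v\Vert\leq\operatorname{diam}M\}$. As the
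set $\{L\leq 2a\}$ is compact, Taylor's formula gives a constant $K$ such that
\begin{equation}\label{taylor}
L(y,v+rX(y))+L(y,v-rX(y))\leq 2L(y,v)+Kr^2
\end{equation}
whenever $L(y,v)\leq 2a$ and $0\leq r\leq1$.

Choose a piecewise C$^1$ curve $\gamma:[0,t]\to M$ ending at $x$ with
\begin{equation}\label{almost}
u(\gamma(0))+A_L(\gamma)\leq T^-_tu(x)+1/t .
\end{equation}
A shortest geodesic from $\gamma(0)$ to $x$, run in time $t$, has action at most
$(a-1)t$. Hence $A_L(\gamma)\leq(a-1)t+1/t<at$. Since $L\geq 0$, the set of times
at which $L(\gamma,\dot\gamma)<2a$ has measure greater than $t/2$. Up to finitely
many points this set is open, so it contains a finite union $I$ of intervals of
total length $t/2$.

We drag $\gamma$ along the flow during the times in $I$. Let
$\sigma:[0,t]\to[0,1]$ be the continuous function with $\sigma(0)=0$ that has
slope $2/t$ on $I$ and slope $0$ elsewhere, so that $\sigma(t)=1$. The curves
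$$\gamma_\pm(s)=g_{\pm\sigma(s)}(\gamma(s))$$
are piecewise C$^1$ and join $\gamma(0)$ to $g_{\pm1}(x)$. A vector field is
invariant under its own flow, so
$\dot\gamma_\pm=d_\gamma g_{\pm\sigma}\,(\dot\gamma\pm\dot\sigma X(\gamma))$, and
(\ref{sym}) gives
$$L(\gamma_\pm,\dot\gamma_\pm)=L(\gamma,\dot\gamma\pm\dot\sigma X(\gamma)).$$
Outside $I$ this equals $L(\gamma,\dot\gamma)$, and on $I$ we can apply
(\ref{taylor}) with $r=2/t$. Therefore
$$A_L(\gamma_+)+A_L(\gamma_-)\leq 2A_L(\gamma)+\frac t2\,K\Big(\frac2t\Big)^2
=2A_L(\gamma)+\frac{2K}t\,.$$
Adding the two inequalities
$T^-_tu(g_{\pm1}(x))\leq u(\gamma(0))+A_L(\gamma_\pm)$ and using (\ref{almost}),
we obtain the lemma with $C=2K+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in\mathcal S_-$ and let $(g_r)$ be a flow of symmetries. Since $T^-_tu-u$
is constant, Lemma \ref{key} holds with $u$ in place of $T_t^-u$. Letting
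$t\to\infty$ we get
$$u(g_1(x))+u(g_{-1}(x))\leq 2u(x)\qquad\text{for all }x\in M .$$
Thus, for each $x$, the sequence $n\mapsto u(g_n(x))$ is concave on $\Z$. It is
also bounded, hence constant, and so $u\circ g_1=u$. By Proposition \ref{group}
below, the maps $g_1$ generate $\Gamma_H^0$. This proves the theorem for
$\mathcal S_-$.

If $u\in\mathcal S_+$, reversing the direction of curves shows that $-u$ belongs
to the set $\mathcal S_-$ of the Lagrangian $L(x,-v)$. Its Hamiltonian $H(x,-p)$
is Tonelli and has the same symmetries as $H$, so the first case applies.
\end{proof}

\section{The group of symmetries}

We use the theorem of Myers and Steenrod \cite{MS} in its usual form (see also
\cite[Ch.~IV, Theorem 3.10 and Ch.~VI, Theorem 3.4]{KN}): \emph{the distance
preserving bijections of a closed connected Riemannian manifold $M$, with the
uniform topology, form a compact Lie group $G$, and the action $G\times M\to M$
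is smooth.} We also use that a closed subgroup of a Lie group is an embedded Lie
subgroup, and that a connected Lie group is generated by the image of its
exponential map.

\begin{proposition}\label{group}
The group $\Gamma_H$ is a compact Lie group, and $\Gamma_H^0$ is generated by the
time one maps of the flows of symmetries.
\end{proposition}

\begin{proof}
Since $\partial^2L/\partial v^2$ is positive definite, the formula
$$\vert v\vert_x^2=\frac{d^2}{dr^2}\Big\vert_{r=0}L(x,rv)$$
defines a smooth Riemannian metric on $M$. By (\ref{sym}) every symmetry
preserves this metric, and so belongs to its isometry group $G$. For each
$(x,v)$ the map $g\mapsto(g(x),d_xg(v))$ is continuous on $G$, because the action
is smooth. Hence the subgroup $\Gamma_H$, which is defined in $G$ by the
equations (\ref{sym}), is closed. It is therefore a compact Lie group acting
smoothly on $M$. For each $\xi$ in its Lie algebra, $g_r=\exp(r\xi)$ is a flow of
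symmetries, and the elements $\exp\xi$ generate $\Gamma_H^0$.
\end{proof}

\section{Two examples}

We end with two examples on the circle $M=\R/\Z$. In both, the Hamiltonian
depends only on $p$, so all rotations are symmetries.

The first shows that the word ``convex'' in the statement of
\cite[Theorem 1]{M1} has to be read according to the standing hypothesis of that
paper, which is the Tonelli condition used here. Let $H(p)\geq0$ be smooth, convex
and superlinear, and equal to zero on $[-1,1]$. Then $L(0)=0$ and
$L(v)\geq\vert v\vert$, so every $1$-Lipschitz function is fixed by $T_t^-$,
whether or not it is invariant. Here $L$ has a corner at $v=0$, and (\ref{taylor})
fails.

The second shows that the order $1/t$ in Lemma \ref{key} is optimal. Take
$H(p)=p^2/2$ and $u(x)=d(x,0)$. For $t\geq 2$ we have $T^-_tu(x)=d(x,0)^2/(2t)$.
With $g_r(x)=x+r/2$ this gives
$$T^-_tu(g_1(0))+T^-_tu(g_{-1}(0))-2\,T^-_tu(0)=\frac1{4t}\,.$$

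\end{document}
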